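\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Invasion and coexistence with density-dependent dispersal]{The exact range of the invasion criterion for heterogeneous predator-prey systems with density-dependent dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive steady states of a heterogeneous predator-prey system in which the predator disperses by $\mu\Delta(d(u)v)$ and grows at the rate $\alpha F(u)-\theta$, where $u$ is the prey density. Tang and Wang proved that such states exist when $\mu$ is below the invasion threshold $\mu^*$, and excluded them for $\mu>\mu^*$ when $d$ depends weakly on $u$. We show that, on any given domain, coexistence is equivalent to $\mu<\mu^*$ for all resources and prey diffusion rates if and only if $(\alpha F-\theta)/d$ is nondecreasing. This gives the optimal range of $k$ for $d(u)=e^{-ku}$ and $d(u)=(1+u)^{-k}$. If the condition fails and the dimension is at least two, no other threshold can replace $\mu^*$: in a suitable habitat there are arbitrarily many linearly stable positive steady states for $\mu/\mu^*$ in one prescribed compact set, and no positive steady state for $\mu/\mu^*$ in any prescribed disjoint compact subset of $(1,\infty)$. For large $k$ we also find positive, almost constant resources for which the species coexist for every $\mu>\mu^*$.
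\end{abstract}
\maketitle

\section{Introduction}

Many predators slow down where prey is abundant. In a heterogeneous habitat this behavior keeps them in good feeding grounds, but it also delays them in places where the prey is too scarce to support them. Since predators change the distribution of their prey, an established population moves differently from a rare one. It is therefore not clear whether the ability to invade decides coexistence. We examine this question for the following model, which goes back to Kareiva and Odell \cite{KO}:
\begin{equation}\label{par}
\begin{cases}
u_t=\epsilon\Delta u+u(m(x)-u)-vF(u),&\text{in }\Omega\times\R^+,\\
v_t=\mu\Delta(d(u)v)+\alpha vF(u)-\theta v,&\text{in }\Omega\times\R^+,\\
\partial_\nu u=\partial_\nu v=0,&\text{on }\partial\Omega\times\R^+.
\end{cases}
\end{equation}
Here $u$ and $v$ are the prey and predator densities, $\Omega\subset\R^N$ ($N\ge1$) is a bounded smooth domain with outer normal $\nu$, and $\epsilon,\mu,\alpha,\theta>0$. Following \cite{TW}, we assume throughout that
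\begin{enumerate}
\item[($H_1$)] $m\in C(\bar\Omega)$ is non-constant and $\int_\Omega m>0$;
\item[($H_2$)] $F\in C^1([0,\infty))$, $F(0)=0$ and $F'>0$;
\item[($H_3$)] $d\in C^2([0,\infty))$, $d>0$ and $d'\le0$.
\end{enumerate}
We also take $\theta<\alpha\sup F$, since otherwise the predator can neither invade nor persist. Put
\[
u_*=F^{-1}(\theta/\alpha),\qquad P(s)=\frac{F(s)}{d(s)},\qquad q(s)=\frac{P(s)}s,\qquad h(s)=\frac{\alpha F(s)-\theta}{d(s)}.
\]
In terms of $w=d(u)v$, the steady states solve
\begin{equation}\label{sys}
\begin{cases}
\epsilon\Delta u+u(m(x)-u)-P(u)w=0,&\text{in }\Omega,\\
\mu\Delta w+h(u)w=0,&\text{in }\Omega,\\
\partial_\nu u=\partial_\nu w=0,&\text{on }\partial\Omega.
\end{cases}
\end{equation}
This system has a unique semi-trivial solution $(\tilde u,0)$. There is an invasion threshold $\mu^*\in[0,\infty]$ such that $(\tilde u,0)$ is linearly unstable for $\mu<\mu^*$ and linearly stable for $\mu>\mu^*$.

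For random dispersal, the stability of the semi-trivial solution was studied by Lou and Wang \cite{LW}. For constant $m$, Jin and Wang \cite{JW} proved boundedness and stability results for \eqref{par}. The closest work to ours is that of Tang and Wang \cite[Theorem 3.1]{TW} (we use the numbering of the arXiv version). They proved that \eqref{sys} has a positive solution if $\mu<\mu^*$, and none if $\mu^*=0$. For
\begin{equation}\label{fam}
d(u)=e^{-ku}\quad\text{or}\quad d(u)=(1+u)^{-k},\qquad k\ge0,
\end{equation}
they also proved non-existence for $\mu>\mu^*$ when $k$ does not exceed a certain $\tilde k$. The range $k>\tilde k$, $\mu>\mu^*>0$ in their case (b.2B) was left open. The natural completion of their classification is the \emph{invasion criterion}
\begin{equation}\label{IC}
\text{\eqref{sys} has a positive solution}\quad\Longleftrightarrow\quad\mu<\mu^*.
\end{equation}
In other models, nonlinear dispersal is known to allow persistence without invasion. See Cantrell and Cosner \cite{CC2} for a single species, and Kuto and Oeda \cite{KuO} for turning points in a predator-prey system with a refuge. Global bifurcation for a prey-taxis system with Dirichlet conditions is studied in \cite{LiW}, and high multiplicity caused by saturation in \cite{KLM}. These results do not decide \eqref{IC}.

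Our goal is to determine exactly when \eqref{IC} is valid. The answer is the condition
\begin{equation}\tag{M}\label{M}
h'\ge0\quad\text{on }[0,u_*].
\end{equation}
The results have two parts. The first is Theorem \ref{main}, which shows that on any fixed $\Omega$, \eqref{IC} holds for all $m$ and $\epsilon$ if and only if \eqref{M} holds. The sufficiency is essentially the comparison argument of \cite{TW}; the necessity is new. If \eqref{M} fails and $N\ge2$, the theorem shows much more: existence and non-existence can be prescribed on arbitrary disjoint compact sets of values $\mu/\mu^*>1$, with arbitrarily many linearly stable solutions on the existence set. Corollary \ref{cor} gives the optimal replacement for $\tilde k$. The resources used in this part may change sign, as ($H_1$) permits. The second part is Theorem \ref{pos}, which shows that for large $k$ and any $\epsilon$, \eqref{IC} fails for all $\mu>\mu^*$ with a suitable positive, almost constant resource.

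As in the recent work of Lou and Xin \cite{LX} on Hopf bifurcation, we prescribe a steady state, here $\tilde u$, and recover the coefficient from it. Layers in which $\tilde u$ is small impede the prey but not the predator, and we use them to divide the prey into well-mixed patches. Such a reduction, based on large diffusion away from thin barriers, is known for scalar equations from Fusco \cite{Fu} and Carvalho and Pereira \cite{CP}. Our patches are finely interwoven, like the weakly connected media of homogenization theory \cite{MK}.

In Section 2 we recall the stability of $(\tilde u,0)$ and give a necessary condition for coexistence. Section 3 contains the reduction to patches. In Section 4 we design the patches and prove the main theorem. Positive resources are treated in Section 5.

\section{Stability of the semi-trivial solution}

For $r\in L^\infty(\Omega)$ let
\[
\lambda_1(\mu,r)=\max\Big\{\int_\Omega(r\xi^2-\mu|\nabla\xi|^2):\ \xi\in H^1(\Omega),\ \int_\Omega\xi^2=1\Big\}.
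\]
We use the following standard facts \cite{CC}. The eigenvalue $\lambda_1$ is continuous, and strictly increasing in $r$. For continuous non-constant $r$, it decreases strictly from $\max r$ to the mean of $r$ as $\mu$ runs from $0$ to $\infty$. The Neumann problem $\epsilon\Delta u+u(r-u)=0$ has a positive solution if and only if $\lambda_1(\epsilon,r)>0$. This solution is unique, and is continuous and increasing in $r$. For $r=m$ it is $\tilde u$.

We define $\mu^*$ by requiring that $\lambda_1(\mu,h(\tilde u))$ have the sign of $\mu^*-\mu$. Thus $0<\mu^*<\infty$ exactly when $\int_\Omega h(\tilde u)<0<\max h(\tilde u)$. For \eqref{fam}, this is case (b.2B) of \cite[Theorem 3.1]{TW}.

Linearizing the parabolic system \eqref{par} at a steady state, and denoting the variations of $u$ and $w$ by $\varphi$ and $\psi$, we get the Neumann eigenvalue problem
\begin{equation}\label{eig}
\begin{cases}
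\epsilon\Delta\varphi+(m-2u-P'(u)w)\varphi-P(u)\psi=\tau\varphi,\\[1mm]
\mu\Delta\psi+h(u)\psi+h'(u)w\varphi=\tau\Big(\dfrac{\psi}{d(u)}-\dfrac{d'(u)}{d^2(u)}w\varphi\Big).
\end{cases}
\end{equation}

\begin{definition}
A solution of \eqref{sys} is \emph{linearly stable} if all eigenvalues of \eqref{eig} have negative real part, and \emph{linearly unstable} if one of them has positive real part.
\end{definition}

At $(\tilde u,0)$ the problem is triangular and $\lambda_1(\epsilon,m-2\tilde u)<0$. Hence $(\tilde u,0)$ is linearly stable for $\mu>\mu^*$ and linearly unstable for $\mu<\mu^*$.

\begin{lemma}[{\cite[Lemmas 3.3 and 3.5]{TW}}]\label{known}
Every positive solution of \eqref{sys} satisfies $u<\tilde u$. If $\mu<\mu^*$, then \eqref{sys} has a positive solution.
\end{lemma}

Note that $P'>0$, that $q$ extends continuously to $0$, that $h<0$ on $[0,u_*)$, and that $h'>0$ on $[u_*,\infty)$. Let $\bar h(s)=\max_{[0,s]}h$. We fix $b\in(0,u_*)$ so close to $u_*$ that
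\begin{equation}\label{b}
h'>0\quad\text{and}\quad\bar h=h\qquad\text{on }[b,\infty).
\end{equation}
The next lemma is a variant of the non-existence argument in \cite{TW}.

\begin{lemma}\label{env}
If \eqref{sys} has a positive solution, then $\lambda_1(\mu,\bar h(\tilde u))>0$.
\end{lemma}
\begin{proof}
We have $h(u)\le\bar h(\tilde u)$ because $u<\tilde u$. Since $\int_\Omega h(u)w=0$, there is a point of $\Omega$ where $u\ge u_*$, and there the inequality is strict. So $\lambda_1(\mu,\bar h(\tilde u))>\lambda_1(\mu,h(u))=0$.
\end{proof}

Below, $C$ denotes positive constants independent of the parameter that tends to a limit. We shall often use that $|\tau X+Y|\ge\frac12(|\tau|X+Y)$ when $\re\tau\ge0$ and $X,Y\ge0$.

\section{Habitats with weakly connected prey patches}

In this section we introduce a problem in which the prey is described by finitely many numbers, and we show that it governs \eqref{sys} in suitable habitats. We assume $0\in\Omega$, and write $B_R=\{|x|<R\}$ and $B=B_1$.

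\subsection{The limiting problem}
A \emph{configuration} consists of the following data.
\begin{itemize}
\item Smooth domains $D_j\Subset D_j'\Subset B$, $0\le j\le J$, such that the sets $\overline{D_j'}$ are disjoint and every component of $O=\R^N\setminus\bigcup_j\overline{D_j'}$ is unbounded. We put $S_j=D_j'\setminus\overline{D_j}$.
\item A function $U\in L^\infty(\R^N)$ with $\inf_{D_j}U>0$, $U=0$ on $S_j$, $U\ge b$ on $O$, and $U=b$ outside $B$.
\item Constants $K_j>\int_{D_j}U^3$.
\end{itemize}
For $\rho\in[0,1]^{J+1}$, let $u^\rho=\rho_jU$ on $D_j$ and $u^\rho=U$ elsewhere. In particular $u^0=U\one_O$.

Let $\Sigma$ be $\R^N$ or a bounded smooth domain containing $B_3$. Let $u\ge0$ be bounded, with $u\le b$ outside $B$. Then $h(u)\le h(b)<0$ outside $B$, so the maximum
\[
\Lambda(\mu,u)=\max\Big\{\int_\Sigma(h(u)\xi^2-\mu|\nabla\xi|^2):\ \xi\in H^1(\Sigma),\ \int_B\xi^2=1\Big\}
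\]
is attained. As usual, $\Lambda$ is the only number for which
\begin{equation}\label{phi}
\mu\Delta\phi+(h(u)-\Lambda\one_B)\phi=0\ \text{ in }\Sigma,\qquad\partial_\nu\phi=0\ \text{ on }\partial\Sigma,\qquad\int_B\phi=1
\end{equation}
has a positive solution $\phi=\phi(\mu,u)\in H^1(\Sigma)$, and this solution is unique. If $\Sigma$ is bounded, $\Lambda(\mu,u)$ has the sign of $\lambda_1(\mu,h(u))$.

Suppose that $u$ is uniformly bounded and $\mu$ stays in a compact subset of $(0,\infty)$. Then, uniformly in $\Sigma$,
\begin{equation}\label{bounds}
|\Lambda|\le C,\qquad C^{-1}\le\phi\le C\ \text{ on }B_2,\qquad\|\phi\|_{L^1(\Sigma)}+\|\phi\|_{H^1(\Sigma)}+\|\phi\|_{L^\infty(\Sigma)}\le C.
\end{equation}
The first bound follows from the definition and the second from Harnack's inequality. For the third, test \eqref{phi} with $1$ and with $\phi$, and use the maximum principle outside $B$.

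\begin{definition}
Let $\Sigma=\R^N$ and $\mu>0$. A \emph{limit state of amplitude} $c\ge0$ is a vector $\rho\in[0,1]^{J+1}$ such that $u=u^\rho$ and $w=c\,\phi(\mu,u^\rho)$ satisfy
\begin{equation}\label{state}
(1-\rho_j)\Big(K_j+\rho_j\int_{D_j}U^3\Big)=\int_{D_j}UP(u)w,\qquad0\le j\le J.
\end{equation}
Its \emph{growth rate} is $\Lambda(\mu,u^\rho)$. A limit state with growth rate zero is \emph{stable} if, for $\re\tau\ge0$, there is no nonzero $(\psi,\zeta_0,\dots,\zeta_J)\in H^1(\R^N)\times\mathbb C^{J+1}$ that satisfies the second equation of \eqref{eig} in $\R^N$ with $\varphi=\sum_j\zeta_jU\one_{D_j}$, together with
\begin{equation}\label{leig}
\Big(\tau\int_{D_j}U^2+\ell_j\Big)\zeta_j=-\int_{D_j}UP(u)\psi,\qquad\ell_j:=K_j+\int_{D_j}U^2\big(2u-U+P'(u)w\big).
\end{equation}
\end{definition}

Note that $\ell_j>0$, and that the only limit state of amplitude $0$ has $u^\rho=U$.

\subsection{Realization by smooth resources}
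Let $\chi_j$ be the continuous function that equals $1$ on $D_j$, vanishes outside $D_j'$ and is harmonic in $S_j$. Define $\beta_j>0$ by $\beta_j\int_{S_j}|\nabla\chi_j|^2=K_j$. For large $n$, choose positive, uniformly bounded functions $U_n\in C^\infty(\R^N)$ with
\[
U_n\to U\ \text{a.e.},\qquad U_n=b\ \text{outside }B,\qquad nU_n^2=\beta_j\ \text{on }S_j,\qquad nU_n^2\ge\min_j\beta_j\ \text{on }\R^N.
\]
Set $m_n=U_n-n\Delta U_n/U_n$. Since $m_n=b$ outside $B$, we can take $L_n$ so large that $\Omega_n=L_n\Omega$ contains $B_n$ and $\int_{\Omega_n}m_n>0$.

Let $(P_n)$ denote system \eqref{sys} on $\Omega_n$ with $\epsilon=n$ and $m=m_n$. It satisfies ($H_1$), and $\tilde u=U_n$. The dilation $x\mapsto x/L_n$ turns $(P_n)$ into \eqref{sys} on $\Omega$. It divides $\epsilon$, $\mu$ and $\mu^*$ by $L_n^2$ and preserves the eigenvalues of \eqref{eig}. It therefore suffices to study $(P_n)$.

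We write $\Lambda_n$ and $\phi_n$ when $\Sigma=\Omega_n$. An \emph{$n$-state of amplitude} $c\ge0$ is a solution $0<u\le U_n$ of the prey equation of $(P_n)$ with $w=c\,\phi_n(\mu,u)$. Its growth rate is $\Lambda_n(\mu,u)$. The positive solutions of $(P_n)$ are exactly the $n$-states with positive amplitude and growth rate zero.

\begin{lemma}\label{cpt}
Along a sequence $n\to\infty$, let $u_n$ be $n$-states with $\mu_n\to\mu\in(0,\infty)$, amplitudes $c_n\to c\in[0,\infty]$ and growth rates $\Lambda_n$. Put $w_n=c_n\phi_n$.
\begin{itemize}
\item[(i)] If $c<\infty$, there is a limit state $\rho$ of amplitude $c$ such that, along a subsequence, $u_n\to u^\rho$ a.e., $\phi_n\to\phi(\mu,u^\rho)$ locally uniformly, and $\Lambda_n\to\Lambda(\mu,u^\rho)$. For each $\eta>0$ there is $R>1$ such that $w_n+|u_n-b|\le\eta$ on $\Omega_n\setminus B_R$ for large $n$.
\item[(ii)] If $c=\infty$, then $\limsup\Lambda_n\le\Lambda(\mu,u^0)$.
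\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{bounds} and elliptic estimates, we may assume that $\Lambda_n$ converges and that $\phi_n\to\phi$ in $C^1_{\rm loc}$, where $0<\phi\in H^1(\R^N)$. The function $\varrho_n=u_n/U_n\in(0,1]$ satisfies
\begin{equation}\label{rho}
-n\nabla\cdot(U_n^2\nabla\varrho_n)=U_n^3\varrho_n(1-\varrho_n)-U_nP(u_n)w_n.
\end{equation}
Testing with $\chi_j$ gives
\begin{equation}\label{flux}
\beta_j\int_{S_j}\nabla\varrho_n\cdot\nabla\chi_j=\int\big[U_n^3\varrho_n(1-\varrho_n)-U_nP(u_n)w_n\big]\chi_j.
\end{equation}

(i) Divide \eqref{rho} by $\varrho_n$ and integrate. By \eqref{bounds},
\[
n\int_{\Omega_n}U_n^2\frac{|\nabla\varrho_n|^2}{\varrho_n^2}+\int_{\Omega_n}U_n^3(1-\varrho_n)=\int_{\Omega_n}U_n^2q(u_n)w_n\le C.
\]
Hence a subsequence of $\varrho_n$ converges to some $\varrho$, a.e.\ and weakly in $H^1_{\rm loc}$, with $U\nabla\varrho=0$ and $\int_O(1-\varrho)<\infty$. So $\varrho$ is a constant $\rho_j$ on $D_j$. Also $\varrho=1$ on $O$, because each component of $O$ has infinite measure. Thus $u_n\to u^\rho$ a.e., and passing to the limit in \eqref{phi} identifies $\phi$ and $\lim\Lambda_n$. Since $\varrho-1-(\rho_j-1)\chi_j\in H_0^1(S_j)$, the left side of \eqref{flux} tends to $K_j(\rho_j-1)$. This proves \eqref{state}.

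Outside $B$ the function $\phi_n$ is strictly subharmonic, so its maximum over $\bar\Omega_n\setminus B_R$ is attained on $\partial B_R$. As $\phi$ vanishes at infinity, $w_n$ is as small as we wish on this set if first $R$ and then $n$ are large. Outside $B$ we also have
\[
n\Delta\varrho_n+\varrho_n\big(b(1-\varrho_n)-q(u_n)w_n\big)=0.
\]
Interior estimates give $\varrho_n\to1$ uniformly on $\partial B_R$. If the minimum of $\varrho_n$ over $\bar\Omega_n\setminus B_R$ is attained off $\partial B_R$, then $b(1-\varrho_n)\le q(u_n)w_n$ at that point, by the maximum principle and Hopf's lemma. This completes the proof of (i).

(ii) The left side of \eqref{flux} equals $\beta_j\int_{\partial S_j}\varrho_n\partial_\nu\chi_j$, which is bounded. Hence $c_n\int_{D_j}U_nP(u_n)\phi_n\le C$, and $u_n\to0$ a.e.\ in $D_j$ along a subsequence. Elsewhere $u_n\le U_n$, so \eqref{b} gives $\limsup h(u_n)\le h(u^0)$ a.e.\ in $\R^N$. By Fatou's lemma,
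\[
\lim\Lambda_n\int_B\phi_n^2=\lim\int_{\Omega_n}\big(h(u_n)\phi_n^2-\mu_n|\nabla\phi_n|^2\big)\le\int_{\R^N}\big(h(u^0)\phi^2-\mu|\nabla\phi|^2\big)\le\Lambda(\mu,u^0)\int_B\phi^2.\qedhere
\]
\end{proof}

Taking $c_n=0$, we obtain in particular
\begin{equation}\label{inv}
\Lambda_n(\mu,U_n)\to\Lambda(\mu,U)\qquad\text{for each }\mu>0.
\end{equation}

\begin{proposition}\label{red}
Let $I\subset(0,\infty)$ be compact. In each statement below, if the hypothesis holds for all $\mu\in I$, then for large $n$ the conclusion holds for all $\mu\in I$.
\begin{itemize}
\item[(i)] If $\Lambda(\mu,u^0)<0$ and no limit state has growth rate zero, then $(P_n)$ has no positive solution.
\item[(ii)] Fix distinct $c',c''\ge0$, and let $I_c$ be the closed interval between them. If all limit states of amplitude $c'$ have positive growth rate, and all those of amplitude $c''$ have negative growth rate, then $(P_n)$ has a positive solution with amplitude in $I_c$.
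\item[(iii)] If all limit states with growth rate zero and amplitude in $I_c$ are stable, then all positive solutions of $(P_n)$ with amplitude in $I_c$ are linearly stable.
\end{itemize}
\end{proposition}
\begin{proof}
Statement (i) follows from Lemma \ref{cpt} by contradiction.

(ii) By Lemma \ref{cpt}, the same sign conditions hold for $n$-states when $n$ is large. On the set $\{u\in C(\bar\Omega_n):0\le u\le U_n\}\times I_c$ consider the map
\[
(u,c)\mapsto\big(\hat u,\ \Pi\big(c+(c''-c')\Lambda_n(\mu,u)\big)\big).
\]
Here $\Pi$ is the nearest point projection onto $I_c$, and $\hat u$ is the positive Neumann solution of
\[
n\Delta\hat u+\hat u\big(m_n-c\,q(u)\phi_n(\mu,u)-\hat u\big)=0.
\]
This solution exists for large $n$. Indeed, by \eqref{bounds}, the numerator of the relevant Rayleigh quotient at $U_n$ is at least $\int_{\Omega_n}U_n^3-C>0$. Moreover $\hat u\le U_n$, and the map is continuous and compact. Schauder's theorem gives a fixed point, which is an $n$-state. The sign conditions exclude $c=c'$ and $c=c''$. So $c$ is interior to $I_c$, and the growth rate is zero.

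(iii) Suppose that, along a sequence, such solutions $(u_n,w_n)$ have eigenvalues $\tau_n$ with $\re\tau_n\ge0$ and eigenfunctions $(\varphi_n,\psi_n)$. We may assume the convergence in Lemma \ref{cpt}(i). Put
\[
Q_n(\xi)=\int_{\Omega_n}nU_n^2|\nabla\xi|^2+U_n^2\big(2u_n-U_n+P'(u_n)w_n\big)|\xi|^2.
\]
Choose $R>1$ with $u_n\ge3b/4$ outside $B_R$. Then
\begin{equation}\label{gard}
Q_n(\xi)\ge C^{-1}\|\xi\|_{H^1(\Omega_n)}^2-C\|\xi\|_{L^2(B_R)}^2.
\end{equation}
If $\|\xi_n\|_{H^1}$ and $Q_n(\xi_n)$ are bounded above, then any weak local limit $\xi\in H^1(\R^N)$ satisfies $U\nabla\xi=0$. Hence it is a constant $\zeta_j$ on each $D_j$ and vanishes on $O$.

\textbf{Claim.} $Q_n(\xi)\ge C^{-1}\|\xi\|_{H^1(\Omega_n)}^2$ for large $n$.

Otherwise there are $\xi_n$ with $\|\xi_n\|_{H^1}=1$ and $\limsup Q_n(\xi_n)\le0$. By \eqref{gard}, a weak limit $\xi$ is nonzero. Lower semicontinuity gives
\[
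\sum_j\Big(\beta_j\int_{S_j}|\nabla\xi|^2-|\zeta_j|^2\int_{D_j}U^3\Big)\le0.
\]
By Dirichlet's principle, $\beta_j\int_{S_j}|\nabla\xi|^2\ge K_j|\zeta_j|^2$. Since $K_j>\int_{D_j}U^3$, all $\zeta_j$ vanish and $\nabla\xi=0$. So $\xi=0$, and this contradiction proves the claim.

Now let $\xi_n=\varphi_n/U_n$. Testing the first equation of \eqref{eig} with $\bar\varphi_n$ gives
\[
|\tau_n|\,\|\varphi_n\|_2^2+Q_n(\xi_n)\le C\|\psi_n\|_2\|\varphi_n\|_2.
\]
By the claim $\psi_n\ne0$. If we normalize $\|\psi_n\|_2=1$, then $\|\xi_n\|_{H^1}$, $Q_n(\xi_n)$ and $\|\tau_n\varphi_n\|_2$ are bounded. Testing the second equation with $\bar\psi_n$, and using $h(u_n)\le h(b)$ outside $B$, we get
\[
|\tau_n|+\|\psi_n\|_{H^1}^2\le C\big(\|\psi_n\|_{L^2(B)}^2+\|w_n\psi_n\|_2\big).
\]
So, along a subsequence, $\tau_n\to\tau$ and $(\xi_n,\psi_n)$ has a weak local limit $(\xi,\psi)$. Since $w_n$ is uniformly small at infinity, the same inequality shows that $\psi\neq0$. The second equation of \eqref{eig} passes to the limit with $\varphi=U\xi=\sum_j\zeta_jU\one_{D_j}$. Testing the first equation with $U_n\chi_j$ and arguing as for \eqref{flux} gives \eqref{leig}. Thus the limit state is not stable, a contradiction.
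\end{proof}

\section{Existence and non-existence of positive solutions to system \eqref{sys}}

In Sections 4.1 and 4.2 we assume that \eqref{M} fails. Since $h'(u_*)>0$, there are $\hat a,a_0\in(0,u_*)$ with
\[
h'(\hat a)<0,\qquad h'(a_0)=0.
\]
Depleting prey of density $\hat a$ helps the predator, depleting prey of density $u_*$ harms it, and depleting prey of density $a_0$ has no first-order effect. We shall combine these three types to reduce the problem to a scalar equation of our choice. Fix an integer $l\ge1$ and disjoint non-empty compact sets $\cA\subset(0,\infty)$ and $\cN\subset(1,\infty)$. In this section $t$ denotes a rescaled predator diffusion rate.

\subsection{Preliminary results}
Let $V=V_0-\one_{\{|x|>1/2\}}$ on $B$, where $V_0$ is a constant. Let $\lambda_D(t)$ be the largest Dirichlet eigenvalue of $t\Delta+V$ in $B$, with eigenfunction $e_t>0$ normalized by $\int_Be_t=1$. The function $\lambda_D$ is continuous and strictly decreasing. We choose $V_0$ so that $\lambda_D(1)=0$.

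Since $h<0$ on $[0,u_*)$ and $h'(u_*)>0$, there are $\gamma,p_0>0$ such that
\begin{equation}\label{harm}
h(u_*r)+p\,[h(a_0r)-h(a_0)]\le-\gamma(1-r)\qquad\text{for }0\le r\le1,\ 0\le p\le p_0.
\end{equation}
Put $\omega=a_0P(a_0)/(u_*P(u_*))$.

\begin{lemma}\label{sep}
There is a continuous function $p:\bar B\to(0,p_0]$ such that $g(t):=1+\omega\int_Bp\,e_t$ satisfies $\max_{\cA}g<\min_{\cN}g$.
\end{lemma}
\begin{proof}
The number $E(t)=(V_0-\lambda_D(t))/t$ is the least Dirichlet eigenvalue of $-\Delta+t^{-1}\one_{\{|x|>1/2\}}$, so it is strictly decreasing in $t$. The function $e_t$ is radial and solves $-\Delta e_t=E(t)e_t$ in $B_{1/2}$. Hence, in that ball,
\[
e_t(x)=e_t(0)\sum_{i\ge0}b_iE(t)^i|x|^{2i},\qquad b_0=1,\quad b_i=-\frac{b_{i-1}}{2i(2i+N-2)}\neq0.
\]
Suppose that a signed measure on $\cA\cup\cN$ annihilates all the functions $t\mapsto\int_Bfe_t$ with $f\in C(\bar B)$. Then it annihilates $t\mapsto e_t(x)$ for every $x$, and hence $e_t(0)E(t)^i$ for every $i$. By the Weierstrass theorem it is zero. These functions are therefore dense in $C(\cA\cup\cN)$. Choose $f$ with $\int_Bfe_t<0$ on $\cA$ and $\int_Bfe_t>0$ on $\cN$, and take $p=p_0/2+\eta f$ with $\eta>0$ small.
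\end{proof}

For $a>0$ and $s\ge0$, let $r_a(s)\in(0,1]$ be the unique root of $1-r=sP(ar)$, and let $R_a(s)=h(ar_a(s))-h(a)$. The function $R_a$ is bounded and $C^1$, with $R_a(0)=0$ and $R_a'(0)=-aP(a)h'(a)$.

\begin{lemma}\label{scalar}
There are $M_j,\kappa_j>0$ and $a_j\in\{\hat a,u_*\}$ $(1\le j\le J)$, and disjoint intervals $[c_i',c_i'']\subset(0,\infty)$ $(1\le i\le l)$, such that
\[
G(c):=\sum_{j=1}^JM_jR_{a_j}(c/\kappa_j),\qquad\Phi(t,c):=\lambda_D(t)+G(c)-g(t)c
\]
have the following properties.
\begin{itemize}
\item[(i)] $\Phi<0$ on $\cN\times[0,\infty)$.
\item[(ii)] For $t\in\cA$ we have $\Phi(t,c_i')>0>\Phi(t,c_i'')$, and $\partial_c\Phi<0$ at every zero of $\Phi(t,\cdot)$ in $[c_i',c_i'']$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{sep} we can choose $f\in C_c^\infty(\R)$ with $\max f<\min_{\cN}g$, and $l$ disjoint intervals $[y_i',y_i'']\subset(1,\infty)$ on which $f'<0$, such that $f(y_i')>\max_{\cA}g$ and $f(y_i'')<1$. Write $-f'=f_+-f_-$ with $0\le f_\pm\in C_c^\infty(\R)$.

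Let $\Gamma_+(s)$ and $\Gamma_-(s)$ denote $R_a(s)/(sR_a'(0))$ for $a=\hat a$ and $a=u_*$, respectively. Both are bounded and $C^1$ on $(0,\infty)$, with limit $1$ at $0$ and limit $0$ at $\infty$. Set
\[
f_T(y)=\int_\R\big[f_+(z)\Gamma_+(e^{T(y-z)})-f_-(z)\Gamma_-(e^{T(y-z)})\big]\,dz.
\]
As $T\to\infty$, the kernels $\Gamma_\pm(e^{Ty})$ tend to $\one_{\{y<0\}}$ boundedly, and uniformly away from $0$. Hence $f_T\to f$ and $f_T'\to f'$ uniformly on $\R$.

Fix $T$ large. The kernels are uniformly continuous and $C^1$, so a fine Riemann sum $\tilde f$ approximates $f_T$ uniformly on $\R$, and in $C^1$ on the intervals $[y_i',y_i'']$. Put $c=e^{Ty}$. Since $R_{\hat a}'(0)>0>R_{u_*}'(0)$, the function $G(c)=c\tilde f(y)$ has the required form, and
\[
\Phi(t,c)=c\,\big[\tilde f(y)-g(t)+\lambda_D(t)e^{-Ty}\big].
\]
For $t\in\cN$ we have $\tilde f<g(t)$, so $\Phi(t,c)\le\lambda_D(t)<0$. For $t\in\cA$ the bracket is $C^1$-close to $f-g(t)$ on $[y_i',y_i'']$, uniformly in $t$. This gives (ii) with $c_i'=e^{Ty_i'}$ and $c_i''=e^{Ty_i''}$.
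\end{proof}

\subsection{Construction of the patches}
Let $N\ge2$ and let $\delta>0$ be small. The patch $D_0$ will be the disjoint union of two sets $E_*$ and $E_0$. We put
\[
U=u_*\ \text{on }E_*,\qquad U=a_0\ \text{on }E_0,\qquad U=a_j\ \text{on }D_j\ (j\ge1),\qquad U=U_O\ \text{on }O\cap B,
\]
where $U_O=u_*+O(\delta)$ is defined on $B$ by
\[
\Big(1-\delta-\delta p-\delta^2\sum_jM_j\Big)h(U_O)+\delta p\,h(a_0)+\delta^2\sum_jM_jh(a_j)=\delta^2V.
\]
For $f\in L^\infty(B)$, let $[f]$ be the norm of the bilinear form $\int_Bf\xi\xi'$ on $H^1(B)\times H^1(B)$.

\begin{lemma}\label{geo}
The sets can be chosen so that $O$ is connected, $|B\setminus O|\le C\delta$, and
\begin{equation}\label{hom}
[\one_{E_*}-\delta]+[\one_{E_0}-\delta p]+\sum_{j\ge1}[\one_{D_j}-\delta^2M_j]+[h(U)-\delta^2V]\le\delta^{N+4}.
\end{equation}
\end{lemma}
\begin{proof}
Take a grid of small cubes. In each cube $Q\Subset B$ place $J+2$ disjoint closed balls, with volumes $\delta|Q|$, $\delta\int_Qp$ and $\delta^2M_j|Q|$ ($1\le j\le J$). There is room for them since $\delta$ is small. Using thin tubes, join all balls of the first two kinds into one smoothly embedded closed ball $\overline{D_0}$. Likewise join those of each remaining kind into $\overline{D_j}$, keeping these sets disjoint. This can be done one tube at a time, because for $N\ge2$ the complement in $B$ of finitely many disjoint smoothly embedded closed balls is connected.

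Let $E_0$ be the union of the open balls of the second kind, let $E_*=D_0\setminus E_0$, and let $S_j$ be a thin collar around $D_j$. Now let the mesh and the total volume of the tubes and collars tend to zero, with $\delta$ fixed. Each function in \eqref{hom} stays bounded and tends to zero weakly$^*$ in $L^\infty(B)$. Since $H^1(B)$ embeds compactly in $L^2(B)$, the norms $[\,\cdot\,]$ tend to zero.
\end{proof}

We complete the configuration by setting
\[
K_0=\delta^{-2}K,\qquad K=u_*^2P(u_*)h'(u_*),\qquad K_j=M_ja_j\kappa_j\quad(j\ge1).
\]
For small $\delta$ we have $K_j\ge2\int_{D_j}U^3$ for all $j$. We write $\mu=\delta^2t$, and denote the amplitude of a limit state by $\delta^{-2}c$ and its growth rate by $\delta^2\lambda$. We also put $z=(1-\rho_0)/\delta$ and
\[
\cE(\xi)=t\int_{\R^N}|\nabla\xi|^2+\delta^{-2}|h(b)|\int_{\R^N\setminus B}|\xi|^2.
\]

\begin{lemma}\label{lim}
Let $\delta\to0$ and $t\to t_0\in(0,\infty)$ along a sequence. Then $\Lambda(\delta^2t,u^0)<0$ eventually. Consider limit states for which either $c$ is bounded or $\lambda=0$. Then $z$ is bounded and, along a subsequence,
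\[
c\to c_0<\infty,\qquad\rho_j\to r_{a_j}(c_0/\kappa_j)\ \ (j\ge1),\qquad\phi\rightharpoonup e_{t_0}\ \text{in }H^1(B),\qquad\lambda\to\Phi(t_0,c_0).
\]
\end{lemma}
\begin{proof}
By \eqref{hom}, for every $\rho\in[0,1]^{J+1}$ we have $[\delta^{-2}h(u^\rho)-V^\rho]\le C\delta^2$, where
\[
V^\rho=V+\sum_{j\ge1}M_j\big(h(a_j\rho_j)-h(a_j)\big)+\delta^{-1}\big\{h(u_*\rho_0)+p\,\big(h(a_0\rho_0)-h(a_0)\big)\big\}.
\]
By \eqref{harm}, $-C(1+z)\le V^\rho\le C-\gamma z$. Let $\xi=\phi/\|\phi\|_{L^2(B)}$. Inserting first $\xi$ and then a fixed function of $H_0^1(B)$ in the definition of $\Lambda$, we obtain
\begin{equation}\label{en}
\lambda+\gamma z+\tfrac12\cE(\xi)\le C,\qquad\lambda\ge-C(1+z).
\end{equation}
These bounds hold for any $\rho$. For $\rho=0$ we have $z=1/\delta$, which proves the first assertion.

Since $z\le1/\delta$ always, \eqref{en} gives $\|\xi\|_{H^1(B)}^2\le C/\delta$. Nash's inequality $1\le C\|\xi\|_{H^1(B)}^{N/2}\|\xi\|_{L^1(B)}$ then yields $\|\phi\|_{H^1(B)}\le C\delta^{-(N+2)/4}$. In view of \eqref{hom}, the equations \eqref{state} therefore read
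\begin{align}
z\,(K+o(1))&=c\Big(\int_B\big(u_*P(u_*\rho_0)+p\,a_0P(a_0\rho_0)\big)\phi+o(1)\Big),\label{s0}\\
(1-\rho_j)(\kappa_j+o(1))&=c\,P(a_j\rho_j)(1+o(1)),\qquad j\ge1.\label{sj}
\end{align}
If $c$ is bounded, so is $z$, by \eqref{s0}. If $\lambda=0$, then $z$ is bounded by \eqref{en}; hence $\rho_0\to1$, and $c$ is bounded by \eqref{s0}. In both cases $\lambda$ and $\cE(\xi)$ are bounded.

Pass to a subsequence along which $c\to c_0$, $z\to z_0$, $\lambda$ converges, and $\xi\rightharpoonup\xi_0$ in $H^1(\R^N)$. Then $\xi_0$ vanishes outside $B$, is nonnegative and has unit $L^2$ norm. The limits of the $\rho_j$ follow from \eqref{sj}. Because $h'(a_0)=0$,
\begin{equation}\label{Vlim}
V^\rho\to V+G(c_0)-u_*h'(u_*)z_0\qquad\text{uniformly on }B.
\end{equation}
This potential differs from $V$ by a constant. So $\xi_0$ is a multiple of $e_{t_0}$, and $\lambda\to\lambda_D(t_0)+G(c_0)-u_*h'(u_*)z_0$. Finally, \eqref{s0} gives $u_*h'(u_*)z_0=g(t_0)c_0$.
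\end{proof}

\begin{lemma}\label{stab}
Along the subsequence in Lemma \ref{lim}, suppose that $\lambda=0$, $c_0>0$ and $\partial_c\Phi(t_0,c_0)<0$. Then the limit states are stable for small $\delta$.
\end{lemma}
\begin{proof}
Suppose not, and write $\tau=\delta^2\sigma$ with $\re\sigma\ge0$, and $\psi=\delta^{-2}\Psi$. By \eqref{leig}, $\Psi\neq0$, and we normalize $\|\Psi\|_{L^2(\R^N)}=1$. For $\xi\in H^1(\R^N)$,
\begin{equation}\label{weak}
\sigma\int\frac{\Psi\bar\xi}{d(u)}+t\int\nabla\Psi\cdot\nabla\bar\xi-\delta^{-2}\int h(u)\Psi\bar\xi=\sum_{j=0}^J(X_j+Y_j),
\end{equation}
where
\[
X_j=\delta^{-2}c\,\zeta_j\int_{D_j}Uh'(u)\phi\bar\xi,\qquad Y_j=\sigma c\,\zeta_j\int_{D_j}U\frac{d'(u)}{d^2(u)}\phi\bar\xi.
\]
Put $\delta_0=\delta$, $\delta_j=\delta^2$ for $j\ge1$, and $\|\xi\|_*=\|\xi\|_{L^2(B)}+\delta^2\|\xi\|_{H^1(B)}$. The functions $U$ and $u$ are constant on each of $E_*,E_0,D_1,\dots,D_J$, and $\phi$ is bounded in $H^1(B)$. By \eqref{hom}, the integrals in $X_j$ and $Y_j$ are thus $O(\delta_j\|\xi\|_*)$, and $\int_{D_j}UP(u)\Psi=O(\delta_j\|\Psi\|_*)$. Also $\ell_j\ge K_j/2\ge C^{-1}\delta^{-4}\delta_j^2$ and $\int_{D_j}U^2\ge C^{-1}\delta_j$. Hence \eqref{leig} gives
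\[
|\zeta_j|\le C\delta^2\delta_j^{-1}\|\Psi\|_*,\qquad|\sigma\zeta_j|\le C\delta^{-4}\|\Psi\|_*,
\]
and consequently
\[
|X_j|\le C\|\Psi\|_*\|\xi\|_*,\qquad|Y_j|\le C\min\{\delta^2|\sigma|,\delta^{-3}\}\,\|\Psi\|_*\|\xi\|_*.
\]
Take $\xi=\Psi$ in \eqref{weak}. Since $V^\rho$ is bounded, we find
\[
|\sigma|+\cE(\Psi)\le C+C\delta^2|\sigma|+C\delta\|\Psi\|_{H^1(B)}^2.
\]
So $\sigma$ and $\cE(\Psi)$ are bounded. Along a subsequence, $\sigma\to\sigma_0$ and $\Psi\rightharpoonup\Psi_0\in H_0^1(B)$, with $\|\Psi_0\|_2=1$. Moreover $Y_j\to0$ for fixed $\xi$, and $u\to u_*$ in measure on $B$.

Write $r_j=r_{a_j}(c_0/\kappa_j)$. From \eqref{leig} and \eqref{hom},
\[
\frac{\zeta_0}{\delta}\to-\frac{1}{u_*h'(u_*)}\int_B(1+\omega p)\Psi_0,\qquad
\zeta_j\to-\frac{P(a_jr_j)}{\kappa_j+c_0a_jP'(a_jr_j)}\int_B\Psi_0\quad(j\ge1).
\]
The coefficient of $\int_B\Psi_0$ is the derivative of $c\mapsto r_{a_j}(c/\kappa_j)$ at $c_0$. Since $\Phi(t_0,c_0)=0$, the limit in \eqref{Vlim} is $V-\lambda_D(t_0)$. Thus \eqref{weak} with $\xi\in H_0^1(B)$ yields
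\[
\frac{\sigma_0}{d(u_*)}\Psi_0=\big(t_0\Delta+V-\lambda_D(t_0)\big)\Psi_0+c_0\,e_{t_0}\int_B\big(G'(c_0)-1-\omega p\big)\Psi_0.
\]
The Dirichlet operator $t_0\Delta+V-\lambda_D(t_0)$ annihilates $e_{t_0}$ and is negative definite on its orthogonal complement. As $\re\sigma_0\ge0$, the function $\Psi_0$ must be a multiple of $e_{t_0}$. But then $\sigma_0=d(u_*)c_0\,\partial_c\Phi(t_0,c_0)<0$, a contradiction.
\end{proof}

\subsection{Main results}
We can now determine the range of validity of \eqref{IC}.

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$ be any bounded smooth domain. Assume $(H_2)$, $(H_3)$ and $0<\theta<\alpha\sup F$.
\begin{itemize}
\item[(i)] If \eqref{M} holds, then for every $m$ satisfying $(H_1)$ and all $\epsilon,\mu>0$, system \eqref{sys} has a positive solution if and only if $\mu<\mu^*$.
\item[(ii)] If \eqref{M} fails, there are $m\in C^\infty(\bar\Omega)$ satisfying $(H_1)$, $\epsilon>0$ and $\mu>\mu^*$ such that \eqref{sys} has a positive solution.
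\item[(iii)] Suppose that \eqref{M} fails and $N\ge2$. Let $l\ge1$, and let $\cA\subset(0,\infty)$ and $\cN\subset(1,\infty)$ be disjoint compact sets. Then there are $m\in C^\infty(\bar\Omega)$ satisfying $(H_1)$ and $\epsilon>0$ such that $0<\mu^*<\infty$ and
\begin{itemize}
\item[(a)] if $\mu/\mu^*\in\cA$, then \eqref{sys} has at least $l$ linearly stable positive solutions;
\item[(b)] if $\mu/\mu^*\in\cN$, then \eqref{sys} has no positive solution.
\end{itemize}
\end{itemize}
\end{theorem}
\begin{proof}
(i) Under \eqref{M} we have $\bar h=h$, so Lemmas \ref{known} and \ref{env} apply.

(ii) Take $J=0$, $D_0=B_{1/4}$ and $D_0'=B_{1/2}$. Let $U=\hat a$ on $D_0$, where $h'(\hat a)<0$, let $U=2u_*$ on $O\cap B$, and take any admissible $K_0$. The function $\mu\mapsto\Lambda(\mu,U)$ is continuous and strictly decreasing, and it is positive for small $\mu$. It tends to $-\infty$ as $\mu\to\infty$, since otherwise the maximizers would have a nonzero constant weak limit in $H^1(\R^N)$. Let $\mu_0$ be its zero.

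Fix a small $c'>0$. By \eqref{state} and \eqref{bounds}, every limit state of amplitude $c'$ with $\mu\in[\mu_0,2\mu_0]$ satisfies $c'/C\le1-\rho_0\le Cc'$. Since $h'(\hat a)<0$, it follows that $h(u^\rho)\ge h(U)+C^{-1}c'\one_{D_0}$. Using $\phi(\mu,U)$ as a test function, we get $\Lambda(\mu,u^\rho)\ge\Lambda(\mu,U)+C^{-1}c'$. For $\mu$ slightly larger than $\mu_0$ the right side is positive, while $\Lambda(\mu,U)<0$. Proposition \ref{red}(ii) with $c''=0$ gives a positive solution of $(P_n)$ for large $n$, and $\mu>\mu^*$ by \eqref{inv}. Dilating back to $\Omega$ proves (ii).

(iii) We may assume that both sets are non-empty. Choose $\eta\in(0,1)$ so small that the compact sets $\cA'=[1-\eta,1+\eta]\cdot\cA$ and $\cN'=[1-\eta,1+\eta]\cdot\cN$ are disjoint and $\cN'\subset(1,\infty)$. Carry out the construction of Sections 4.1 and 4.2 for $\cA'$ and $\cN'$. By Lemmas \ref{scalar}, \ref{lim} and \ref{stab} and compactness, we can fix $\delta$ so small that the following hold, with $\mu=\delta^2t$.
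\begin{itemize}
\item $\Lambda(\delta^2(1-\eta),U)>0>\Lambda(\delta^2(1+\eta),U)$. This is the case $c=0$ of Lemma \ref{lim}.
\item For $t\in\cN'$, we have $\Lambda(\mu,u^0)<0$, and no limit state has growth rate zero.
\item For $t\in\cA'$ and $1\le i\le l$, the growth rate is positive at amplitude $\delta^{-2}c_i'$ and negative at amplitude $\delta^{-2}c_i''$. Every limit state with growth rate zero and amplitude between these values is stable.
\end{itemize}
Now take $n$ large. By \eqref{inv}, the invasion threshold of $(P_n)$ satisfies $|\delta^{-2}\mu^*-1|<\eta$. Hence $\mu/\mu^*\in\cA$ implies $t\in\cA'$, and $\mu/\mu^*\in\cN$ implies $t\in\cN'$. Proposition \ref{red} gives (a) and (b) for $(P_n)$. The $l$ solutions are distinct because their amplitudes lie in disjoint intervals. Dilating back to $\Omega$ completes the proof.
\end{proof}

Condition \eqref{M} says that $(\theta-\alpha F)|d'|\le\alpha F'd$ on $[0,u_*]$. For the functions \eqref{fam} this gives the following.

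\begin{corollary}\label{cor}
For $d(u)=e^{-ku}$ and $d(u)=(1+u)^{-k}$ put, respectively,
\[
k_c=\min_{0\le s<u_*}\frac{\alpha F'(s)}{\theta-\alpha F(s)}\qquad\text{and}\qquad k_c=\min_{0\le s<u_*}\frac{\alpha(1+s)F'(s)}{\theta-\alpha F(s)}.
\]
If $k\le k_c$, then \eqref{IC} holds for all $m$ and $\epsilon$. If $k>k_c$, then conclusion (ii) of Theorem \ref{main} holds, and so does conclusion (iii) when $N\ge2$.
\end{corollary}

\begin{remark}
We compare these results with \cite[Theorem 3.1 and Remark 3.1]{TW}.
\begin{itemize}
\item For $F(u)=u$ we get $k_c=\alpha/\theta$ for both families. So the admissible value $\tilde k=\alpha/\theta$ found there is the best one that does not depend on the habitat.
\item For $F(u)=u/(1+u)$, the value given there is $\alpha/(\theta(1+\max\tilde u)^2)$. The optimal value is $k_c=\alpha/\theta$, except when $d(u)=e^{-ku}$ and $\theta>\alpha/2$, in which case $k_c=4(1-\theta/\alpha)$.
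\item Taking $\cA=[1,M]$ shows that stable coexistence can extend to an arbitrarily large multiple of $\mu^*$. Taking $\cA$ and $\cN$ finite and interlaced shows that the set of $\mu$ admitting coexistence can have arbitrarily many components. Thus, for $k>k_c$ and $N\ge2$, case (b.2B) cannot be completed by any threshold in $\mu$.
\item In particular habitats \eqref{IC} still holds for $k>k_c$. By Lemma \ref{env}, it holds whenever $\bar h=h$ on the range of $\tilde u$. For $F(u)=u$ and $d(u)=e^{-ku}$, this means $h(\min\tilde u)\ge h(0)$.
\end{itemize}
\end{remark}

\section{Positive resources and fast predator diffusion}

In this section we show that, for large $k$, the failure of \eqref{IC} requires neither hostile regions nor a special prey diffusion rate. Fix $\Omega$ and $\epsilon>0$, and let $\cG=(u_*-\epsilon\Delta)^{-1}$ with Neumann conditions.

\begin{lemma}\label{osc}
There is a non-constant $y\in C^\infty(\bar\Omega)$, constant near $\partial\Omega$, such that
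\[
\int_\Omega ye^y=0\qquad\text{and}\qquad\int_\Omega(1+y)e^y\,\cG(e^y)<0.
\]
\end{lemma}
\begin{proof}
Let $f>0$ be smooth, non-constant, and constant near $\partial\Omega$. Then $z=\cG f$ is non-constant. Put $\bar z=\int zf/\int f$, and choose a nonzero $\chi\in C_c^\infty(\Omega)$ with $\chi\ge0$ and support in $\{z<\bar z\}$. Let
\[
A(s)=\log\Big(\frac1{2\pi}\int_0^{2\pi}e^{s\cos\vartheta}\,d\vartheta\Big),\qquad H(s)=sA'(s)-A(s).
\]
Then $H(0)=0$, $H\ge0$ by convexity of $A$, and $H(s)\to\infty$ as $s\to\infty$ by Laplace's method. For $T>0$ set
\[
y_n=\log f+T\chi\cos(nx_1)-A(T\chi),\qquad\bar y_n=\int y_ne^{y_n}\Big/\int e^{y_n}.
\]
As $n\to\infty$, we have $e^{y_n}\rightharpoonup f$ and $y_ne^{y_n}\rightharpoonup f(\log f+H(T\chi))$ weakly$^*$, and $\cG(e^{y_n})\to z$ uniformly. Hence
\[
\int(1+y_n-\bar y_n)e^{y_n}\cG(e^{y_n})\to\int zf+\int(z-\bar z)f\,\big(\log f+H(T\chi)\big).
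\]
The right side is negative for large $T$. Fix such a $T$ and take $y=y_n-\bar y_n$ with $n$ large. No constant function satisfies both conditions.
\end{proof}

\begin{theorem}\label{pos}
Let $\Omega$, $\epsilon$, $F$, $\alpha$ and $\theta$ be given, and let $d$ be as in \eqref{fam}. For every large $k$ there is a positive non-constant $m\in C^\infty(\bar\Omega)$, with $\|m-u_*\|_{C^2(\bar\Omega)}\le C/k$, such that $0<\mu^*<\infty$ and \eqref{sys} has a positive solution for every $\mu>\mu^*$.
\end{theorem}
\begin{proof}
Let $d_*=d(u_*)$ and $\bar k=-d'(u_*)/d_*$, so that $\bar k$ equals $k$ or $k/(1+u_*)$. As $k\to\infty$, at the point $u_*+s/\bar k$ we have, locally uniformly in $s$,
\begin{equation}\label{kl}
\bar kd_*h\to\alpha F'(u_*)se^s,\qquad d_*h'\to\alpha F'(u_*)(1+s)e^s,\qquad d_*P\to F(u_*)e^s.
\end{equation}
With $y$ from Lemma \ref{osc} and $|\sigma|\le1$, put
\[
U_\sigma=u_*+(y+\sigma)/\bar k,\qquad m_\sigma=U_\sigma-\epsilon\Delta U_\sigma/U_\sigma.
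\]
Then $\|m_\sigma-u_*\|_{C^2}\le C/k$. For $m=m_\sigma$ we have $\tilde u=U_\sigma$, so $m_\sigma$ is non-constant.

By \eqref{kl}, the function $\sigma\mapsto\bar kd_*\int h(U_\sigma)$ converges in $C^1$ to $\alpha F'(u_*)\sigma e^\sigma\int e^y$. It therefore has a zero $\sigma_k\to0$ at which its derivative is positive. For $\sigma=\sigma_k$, let $Z=(2U_\sigma-m_\sigma-\epsilon\Delta)^{-1}P(U_\sigma)$. Then $d_*Z\to F(u_*)\cG(e^y)$ uniformly, and Lemma \ref{osc} gives
\begin{equation}\label{back}
\int_\Omega h'(U_{\sigma_k})Z<0\qquad\text{for large }k.
\end{equation}

Fix such a $k$, and let $r>\max\{N,2\}$. For parameters $(c,\beta,\sigma)$ near $(0,0,\sigma_k)$, we seek $u,\psi\in W^{2,r}(\Omega)$ with Neumann conditions and $\int_\Omega\psi=0$ such that
\[
\begin{cases}
\epsilon\Delta u+u(m_\sigma-u)-cP(u)(1+\psi)=0,\\
\Delta\psi+\beta(h(u)-\lambda)(1+\psi)=0,
\end{cases}
\qquad\lambda:=\frac1{|\Omega|}\int_\Omega h(u)(1+\psi).
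\]
The left side of the second equation has mean zero. At $(0,0,\sigma_k)$ the pair $(U_{\sigma_k},0)$ is a solution, and the linearization there is diagonal and invertible. The implicit function theorem gives a $C^1$ family of solutions with $u>0$ and $1+\psi>0$, and hence a $C^1$ function $\lambda(c,\beta,\sigma)$.

For $c=0$ and $\beta>0$ we have $u=U_\sigma$ and $\lambda=\lambda_1(1/\beta,h(U_\sigma))$. For $\beta=0$ we have $\psi=0$. So $\lambda(0,0,\sigma_k)=0$ and, by \eqref{back},
\[
\partial_c\lambda(0,0,\sigma_k)=-\frac1{|\Omega|}\int_\Omega h'(U_{\sigma_k})Z>0.
\]
Thus there are small $c_1,\beta_1>0$ such that $\lambda(c_1,\beta,\sigma)>0$ for $0\le\beta\le\beta_1$ and $\sigma$ near $\sigma_k$.

Since $h(U_{\sigma_k})$ is non-constant with mean zero, $\lambda_1(1/\beta_1,h(U_{\sigma_k}))>0$. Take $m=m_\sigma$ with $\sigma$ slightly smaller than $\sigma_k$. The last inequality persists, while $\int h(U_\sigma)<0$. Hence $1/\beta_1<\mu^*<\infty$. For any $\mu>\mu^*$ we now have
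\[
\lambda(0,1/\mu,\sigma)<0<\lambda(c_1,1/\mu,\sigma).
\]
So $\lambda(c,1/\mu,\sigma)=0$ for some $c\in(0,c_1)$, and $(u,c(1+\psi))$ is a positive solution of \eqref{sys}.
\end{proof}

\begin{remark}
When $\mu^*<\infty$, \cite[Theorem 4.2(i)]{TW} gives non-existence for large $\mu$ under an additional hypothesis ($H_4$), the monotonicity of $u\mapsto\int P(u)\big/\int d(u)^{-1}$. The arXiv version lists \eqref{fam} with every $k\ge0$ among the examples satisfying ($H_4$), but the lemma invoked there gives monotonicity in $k$ rather than in $u$. Theorem \ref{pos} shows that the non-existence conclusion can fail for large $k$.
\end{remark}

\begin{remark}
We have not determined the optimal range of $k$ for \eqref{IC} within the smaller class of positive resources. Corollary \ref{cor} and Theorem \ref{pos} show that it contains $[0,k_c]$ and is bounded. We also do not know whether Theorem \ref{main}(iii) holds for $N=1$.
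\end{remark}

\end{document}
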